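\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W_\infty}
\newcommand{\D}{\mathbf d}
\newcommand{\e}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\title[Entropy solutions to non-strictly hyperbolic systems]{Entropy solutions to non-strictly hyperbolic systems driven by Newtonian nonlocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diagonal systems $\partial_tF_i+\lambda_i(F)\partial_xF_i=0$, $i=1,\dots,n$, with non-decreasing data. They govern the distribution functions of $n$ species with Newtonian interactions on the line, and in general they are not conservative, not strictly hyperbolic, and not gradient flows. Assuming only that different species attract each other, we construct a Riemann solver and prove that arbitrarily large data have exactly one entropy solution, which is the limit of the whole family of viscous approximations. The theorem allows for nonlocal drifts, and so covers non-reciprocal potentials with a cusp and arbitrary measure data. For small data, attraction is needed only between species with equal speeds. Without nonlocal drifts we also obtain an algebraic rate of convergence, and a many-particle limit for every vanishing noise. These results settle a problem raised by Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen for a $2\times2$ system. Examples show that uniqueness fails without attraction, even among solutions free of shocks.
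\end{abstract}

\maketitle

\section{Introduction}

We are concerned with $n$ species of unit mass on the real line, whose distributions evolve according to the nonlocal interaction system
\begin{equation}\label{eq:agg}
\partial_t\rho_i=\partial_x\Big(\rho_i\sum_{j=1}^nK_{ij}'\star\rho_j\Big),\qquad i=1,\dots,n.
\end{equation}
The potential $K_{ij}$ encodes the response of an agent of species $i$ to an agent of species $j$. In models of chemotaxis or pursuit it need not equal $K_{ji}$, and no such symmetry will be assumed. Our potentials have a Newtonian singularity,
\[
K_{ij}'(x)=c_{ij}\sign(x)-V_{ij}(x),\qquad V_{ij}\ \text{bounded and Lipschitz}.
\]
This class contains $c_{ij}|x|$ and the Morse potentials, and $c_{ij}>0$ means attraction at short range. Atoms may be present initially or form in finite time, and the velocity is discontinuous exactly where they sit. For the distribution functions $F_i(t,x)=\rho_i(t,(-\infty,x])$, system \eqref{eq:agg} becomes
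\begin{equation}\label{eq:sys}
\partial_tF_i+\big(\lambda_i(F)+\beta_i[F]\big)\partial_xF_i=0,\qquad
\beta_i[F]=\sum_jV_{ij}\star\partial_xF_j,
\end{equation}
with $\lambda_i(u)=\sum_jc_{ij}(1-2u_j)$. We shall treat \eqref{eq:sys} for general nonlinear speeds $\lambda_i$.

For one species, measure solutions were constructed as gradient flows in \cite{CDFLS}. For the Newtonian potential they coincide with the entropy solutions of a Burgers equation \cite{BCDP}. For two species, uniqueness in \cite{DF} requires either smooth potentials or a gradient flow structure; see also \cite{ELV}. Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen \cite{CDEFS} studied the case $c_{11}=c_{22}=-1$, $c_{12}=c_{21}=1$, $V=0$, that is,
\begin{equation}\label{eq:source}
\partial_tF_1+2(F_1-F_2)\partial_xF_1=0,\qquad \partial_tF_2+2(F_2-F_1)\partial_xF_2=0.
\end{equation}
They selected a unique solution by means of a convex energy, and a particle approximation followed in \cite{DES}. They also observed that \eqref{eq:source} is neither conservative nor strictly hyperbolic. As a result, no existing theory provided it with a Riemann solver or a notion of entropy solution, and they left this as an open problem \cite[Section 5.3]{CDEFS}.

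On the hyperbolic side, Bianchini and Bressan \cite{BB} proved the convergence of viscous approximations for strictly hyperbolic systems, conservative or not, with small total variation. For diagonal systems with large monotone data, Jourdain and Reygner \cite{JR} built semigroups that are stable in Wasserstein distances, extending the scalar result of \cite{BBL}. They too assume strict hyperbolicity. Without it, El Hajj and Monneau \cite{EM1} constructed continuous solutions under a positivity condition on $D\lambda$, but their uniqueness theorem \cite{EM2} is again for strictly hyperbolic systems. The comparison principle of Ishii and Koike \cite{IK} gives uniqueness of continuous viscosity solutions for monotone systems. It was applied in \cite{EF} to a dislocation model closely related to \eqref{eq:source}. For discontinuous data there are existence results without uniqueness \cite{AEJ,AJ}.

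Our only structural hypothesis is that different species attract each other:
\begin{equation}\label{eq:A}
\lambda_i(u)\ \text{is non-increasing in }u_j\text{ for every }j\ne i.\tag{A}
\end{equation}
For \eqref{eq:agg} this means $c_{ij}\ge0$ for $i\neq j$. The self-interactions are arbitrary, and the speeds may coincide on any set. We fix $d_1,\dots,d_n>0$ and consider the viscous system
\begin{equation}\label{eq:visc}
\partial_tF^\e_i+\big(\lambda_i(F^\e)+\beta_i[F^\e]\big)\partial_xF^\e_i=\e d_i\partial_{xx}F_i^\e.
\end{equation}
The main result, Theorem \ref{thm:main}, states that \emph{under \eqref{eq:A} every bounded non-decreasing datum has a unique entropy solution, and $F^\e$ converges to it as $\e\to0$}. The entropy condition asks that each jump be a chain of travelling waves of \eqref{eq:visc}. For $n=1$ it is Oleinik's condition.

Condition \eqref{eq:A} makes the viscous system order preserving when $V=0$. This alone does not identify the limit. Several species can travel in one shock, no conservation law fixes its speed, and the speed does in general depend on the ratios $d_i/d_j$. Our proof compares two solutions at the points where the horizontal distance between their graphs is largest. Either two shocks overlap there, and we order their speeds by sliding their profiles, or they do not, and Lax's inequalities suffice.

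Several tools are borrowed. Describing jumps by paths goes back to \cite{DLM,LT}, and our wave fans are modelled on those of \cite{BB}. We obtain them from Dafermos' self-similar viscosity \cite{Da}. The rate of convergence uses the doubling of variables \cite{CIL}; for strictly hyperbolic, genuinely nonlinear systems a rate was proved in \cite{BY}. In the particle limit, the short-time estimate is in the spirit of \cite{BT}, and the use of monotonicity together with Riemann problems is in the spirit of \cite{BGRS}.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prel} introduces wave fans and entropy solutions.
\item Section \ref{sec:main} proves Theorem \ref{thm:main}. Theorem \ref{thm:small} then shows that, for small data, \eqref{eq:A} is needed only for pairs of species with equal speeds.
\item Section \ref{sec:approx} deals with $V=0$. Theorem \ref{thm:rate} gives the rate $\e^{1/8}$, uniformly in the datum. Theorem \ref{thm:part} derives the entropy solution from $N$ particles, with no relation between $N$ and the vanishing noise.
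\item Section \ref{sec:ex} identifies the entropy solution of \eqref{eq:source} with the gradient flow of \cite{CDEFS}, and shows by examples that \eqref{eq:A} is sharp.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Inequalities between vectors are meant componentwise. We write $|u|=\max_i|u_i|$ and $|u|_1=\sum_i|u_i|$, and $u+\delta$ has components $u_i+\delta$. Throughout, $\lambda:\R^n\to\R^n$ is bounded and $L$-Lipschitz. Speeds given on a box are extended by composing with the projection onto it. The letter $\Lambda$ denotes a bound for all velocities. We call $\lambda$ \emph{attractive} if it satisfies \eqref{eq:A}. In that case
\begin{equation}\label{eq:mono}
u\ge v-\delta\ \text{ and }\ u_i\le v_i+\delta\quad\Longrightarrow\quad\lambda_i(u)\le\lambda_i(v)+L\delta,
\end{equation}
because $\lambda_i(u)\le\lambda_i(\min(u,v+\delta))$.

Let $\M$ be the set of bounded, right-continuous, non-decreasing maps $F:\R\to\R^n$. We put $\rho_i=\partial_xF_i$ and call $F(\pm\infty)$ the \emph{end states}. The pseudo-inverse
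\[
X_i(z)=\inf\{x:F_i(x)>z\},\qquad F_i(-\infty)<z<F_i(+\infty),
\]
pushes the Lebesgue measure forward to $\rho_i$. We refer to $z$ as a \emph{level}. The pseudo-inverses of a second function $G$ are denoted by $Y_i$. If $F$ and $G$ have the same end states, we set
\begin{gather*}
\W(F,G)=\max_i\sup_z|X_i(z)-Y_i(z)|,\\
\D(F,G)=\inf\{r>0:\ G(\cdot-r)-r\le F\le G(\cdot+r)+r\}.
\end{gather*}
The L\'evy distance $\D$ metrises the narrow convergence of the measures $\rho_i$.

A \emph{transport curve} is a $\D$-continuous map $F:[0,T)\to\M$ with constant end states which solves $\partial_tF_i+v_i\rho_i=0$ in the sense of distributions, for some Borel functions $|v_i|\le\Lambda$.

\begin{lemma}\label{lem:lag}
Along a transport curve, each $X_i(\cdot,z)$ is $\Lambda$-Lipschitz, and $\partial_tX_i=v_i(t,X_i)$ for a.e.\ $(t,z)$. For a.e.\ $t$, every discontinuity $x$ of $F(t)$ has a speed $s$, in the sense that $\partial_tX_i(t,z)=s$ for all $i$ and all $z\in(F_i(t,x-),F_i(t,x))$.
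\end{lemma}

\begin{proof}
Since $|\partial_tF_i|\le\Lambda\partial_xF_i$, we have
\begin{equation}\label{eq:cone}
F(t,x-\Lambda h)\le F(t+h,x)\le F(t,x+\Lambda h),\qquad h>0.
\end{equation}
This is the Lipschitz bound. Two Lipschitz functions have the same derivative a.e.\ on the set where they agree. Applying this to all pairs of rational levels, and squeezing the other levels between them, we obtain the last assertion. In particular, $\partial_tX_i(t,\cdot)$ is a.e.\ a function of $X_i(t,\cdot)$. Differentiating $\int\varphi(X_i)\,dz=\int\varphi\,d\rho_i$ in time shows that this function is $v_i(t,\cdot)$.
\end{proof}

\begin{definition}\label{def:fan}
Let $a\le b$ and $\ell=|b-a|_1>0$. A \emph{fan} from $a$ to $b$ consists of a non-decreasing Lipschitz path $\gamma:[0,\ell]\to\R^n$ from $a$ to $b$, with $|\dot\gamma|_1=1$, and a non-decreasing function $\sigma\in L^1(0,\ell)$, such that
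\[
p_i(\theta):=\frac1{d_i}\int_0^\theta\big(\lambda_i(\gamma)-\sigma\big)\dot\gamma_i\,d\theta'
\]
satisfies
\[
p(\ell)=0,\qquad p=|p|_1\dot\gamma\ \text{ a.e.},\qquad \sigma\text{ is locally constant on }\{p\neq0\}.
\]
The jump $(a,b,s)$ is \emph{admissible} for $\lambda$ if there is such a fan with $\sigma\equiv s$. It is \emph{simple} if moreover $p\ne0$ on $(0,\ell)$.
\end{definition}

For $n=1$, $\sigma$ is the slope of the convex envelope of the flux. In general $p\geq0$, and a fan has the following structure.
\begin{enumerate}
\item[(a)] On a component of $\{p\ne0\}$, where $\sigma=s$, solve $d\theta/dx=|p(\theta)|_1$. Since $p$ is Lipschitz, the solution is global. The function $U(x)=\gamma(\theta(x))$ satisfies $U'=p$, and is thus a travelling wave:
\begin{equation}\label{eq:tw}
d_iU_i''=(\lambda_i(U)-s)U_i'.
\end{equation}
\item[(b)] Almost everywhere on $\{p=0\}$ we have $(\lambda_i(\gamma)-\sigma)\dot\gamma_i=0$.
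\item[(c)] At the ends of a maximal interval on which $\sigma$ is constant, $p$ vanishes. Such an interval therefore describes an admissible jump, whose speed is an average of $\lambda_i$ for every $i$ that jumps.
\end{enumerate}
In particular $|\sigma|\le\sup|\lambda|$. For a non-decreasing $\xi:(0,\ell)\to\R$, put $\Gamma_\xi(x)=\gamma(\operatorname{meas}\{\xi\le x\})$. The derivative of $\Gamma_\xi$ is the push-forward of $\dot\gamma\,d\theta$ by $\xi$. Its jumps correspond to the maximal intervals on which $\xi$ is constant, and $\Gamma_\xi(\xi(\theta))=\gamma(\theta)$ outside their closures.

If $\lambda$ is attractive, every fan satisfies Lax's inequalities
\begin{equation}\label{eq:lax}
\inf\sigma\le\lambda_i(a),\qquad\lambda_i(b)\le\sup\sigma\qquad\text{whenever }a_i<b_i.
\end{equation}
Indeed, \eqref{eq:mono} gives $0\le d_ip_i(\theta)\le\int_0^\theta(\lambda_i(a)+L(\gamma_i-a_i)-\inf\sigma)\dot\gamma_i$, and we let $\gamma_i(\theta)\downarrow a_i$. The second inequality follows in the same way from $p_i(\ell)=0$.

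\begin{definition}\label{def:ent}
Let $\beta(t,x)$ be bounded, continuous, and uniformly Lipschitz in $x$. A transport curve $F$ is an \emph{entropy solution for} $(\lambda,\beta)$ if, for each $i$ and $\rho_i\,dt$-a.e.\ $(t,x)$, one of the following holds:
\begin{itemize}
\item $F(t)$ is continuous at $x$, and $v_i(t,x)=\lambda_i(F(t,x))+\beta_i(t,x)$;
\item the jump $(F(t,x-),F(t,x),v_i(t,x))$ is admissible for $\lambda+\beta(t,x)$.
\end{itemize}
It is an \emph{entropy solution to} \eqref{eq:sys} if this holds with $\beta(t,\cdot)=\beta[F(t)]$.
\end{definition}

We close with some standard facts on \eqref{eq:visc}. For a datum in $\M$, a contraction argument for $\rho^\e=\partial_xF^\e$ in $L^\infty(0,T;L^1)$, based on Duhamel's formula, gives a unique global solution. It is classical for $t>0$, see \cite{LSU}. Each non-zero $\rho_i^\e$ is strictly positive, and up to its mass it is the law of a diffusion with drift bounded by $\Lambda$. Chebyshev's inequality then gives, for $h,r>0$,
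\begin{equation}\label{eq:vcone}
F^\e(t,x-\Lambda h-r)-\frac{C\e h}{r^2}\le F^\e(t+h,x)\le F^\e(t,x+\Lambda h+r)+\frac{C\e h}{r^2}.
\end{equation}
If $V=0$, scaling to $\e=1$ and using interior estimates yields
\begin{equation}\label{eq:reg}
|\partial_{xx}F^\e(t,x)|\le C\e^{-2}\qquad\text{for }t\ge\e.
\end{equation}

\section{Existence and Uniqueness}\label{sec:main}

\subsection{Comparison of Entropy Solutions}

In the next two statements $\lambda$ and $\tilde\lambda$ are attractive. We prove them together.

\begin{lemma}[Ordering of shock speeds]\label{lem:key}
Suppose $\lambda\le\tilde\lambda+\kappa$ for some $\kappa\in\R$. Let $(a,b,s)$ be admissible for $\lambda$ and let $(\tilde a,\tilde b,\tilde s)$ be admissible for $\tilde\lambda$. If $a\ge\tilde a$, $b\ge\tilde b$, and $a_j<\tilde b_j$ for some $j$, then $s\le\tilde s+\kappa$.
\end{lemma}

\begin{proposition}[Comparison]\label{prop:comp}
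Let $F$ and $G$ be entropy solutions for $(\lambda,\beta)$ and $(\tilde\lambda,\tilde\beta)$, with $F(\pm\infty)\ge G(\pm\infty)$. Put $w_i=X_i-Y_i$ for $F_i(-\infty)<z<G_i(+\infty)$, and $m(t)=\sup_{i,z}w_i(t,z)$. If $m(0)$ is finite, then for a.e.\ $t$
\[
m'(t)\le\kappa(t):=\sup_{i,u,y}\big[\lambda_i(u)+\beta_i(t,y+m(t))-\tilde\lambda_i(u)-\tilde\beta_i(t,y)\big].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the lemma for simple jumps.} Let $U$ and $\tilde U$ be the travelling waves, and let $0<\delta<\tilde b_j-a_j$. The function $r\mapsto\sup_{i,x}(\tilde U_i(x)-U_i(x+r))$ is continuous. It exceeds $\delta$ as $r\to-\infty$ and is below $\delta$ as $r\to+\infty$. After translating $U$, we may thus assume $\sup_{i,x}(\tilde U_i-U_i)=\delta$. The end states are ordered, so this supremum is attained at some $(i,x)$. There $U_i'=\tilde U_i'$ and $U_i''\ge\tilde U_i''$.

The common derivative is positive. Otherwise \eqref{eq:tw} would force $U_i\equiv a_i$ and $\tilde U_i\equiv\tilde a_i\le a_i$. Dividing \eqref{eq:tw} by it and using \eqref{eq:mono}, we find
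\[
s-\tilde s\le\lambda_i(U)-\tilde\lambda_i(\tilde U)\le L\delta+\kappa.
\]
Now let $\delta\to0$.

\emph{Step 2: the proposition, assuming the lemma for the jumps of $F$ and $G$.} The function $m$ is Lipschitz, and $F(t,\cdot+m(t))\ge G(t,\cdot)$. For a.e.\ $t$ we have two facts.
\begin{enumerate}
\item[(i)] $\partial_tw_i(t,z)=m'(t)$ for a.e.\ $z$ with $w_i(t,z)=m(t)$.
\item[(ii)] For every $\eta>0$, the levels with $w_i>m-\eta$ and $\partial_tw_i>m'-\eta$ have positive measure for some $i$.
\end{enumerate}
The first holds because $m-w_i(\cdot,z)$ has a minimum at $t$. For the second, put $m_k=\frac1k\log\sum_i\int e^{kw_i}dz$. Since $w_i$ is right-continuous in $z$, we have $m_k\to m$, and Fatou's lemma gives $m'\le\limsup_km_k'$ a.e. Now $m_k'$ is an average of $\partial_tw_i$ with weights that concentrate on $\{w_i>m-\eta\}$, and (ii) follows.

Fix a time at which (i), (ii) and Definition \ref{def:ent} apply. By (ii), there are an index $i$ and levels $z_k$ with
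\[
w_i(z_k)\to m,\qquad\liminf_k\partial_tw_i(z_k)\ge m'.
\]
We choose them outside the null sets of Lemma \ref{lem:lag} and Definition \ref{def:ent}. We also require that $F_i$ jump at $x_k=X_i(z_k)$ if $F$ does, and that $G_i$ jump at $y_k=Y_i(z_k)$ if $G$ does. This excludes only countably many levels. Along a subsequence, $y_k\to y\in[-\infty,+\infty]$ and $x_k\to x=y+m$. Put
\[
a=F(x-),\quad b=F(x+),\quad\tilde a=G(y-),\quad\tilde b=G(y+),
\]
with the end states used for both one-sided limits if $y$ is infinite. Then $a\ge\tilde a$ and $b\ge\tilde b$.

Suppose first that $a_j<\tilde b_j$ for some $j$. Then $y$ is finite, and all levels in $(a_j,\tilde b_j)$ satisfy $X_j=x$ and $Y_j=y$. By (i), $m'$ is the difference of the speeds of two admissible jumps. The lemma gives $m'\le\kappa(t)$.

Otherwise $a\ge\tilde b$. Put $a^k=F(x_k-)$ and $\tilde b^k=G(y_k)$. Then $a^k\ge\tilde b^k-o(1)$ and $a_i^k\le z_k\le\tilde b^k_i$. By Definition \ref{def:ent} and \eqref{eq:lax},
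\[
\partial_tw_i(z_k)\le\lambda_i(a^k)+\beta_i(t,x_k)-\tilde\lambda_i(\tilde b^k)-\tilde\beta_i(t,y_k).
\]
By \eqref{eq:mono}, the right-hand side is at most $\kappa(t)+o(1)$. Hence $m'\le\kappa(t)$ again.

\emph{Step 3: the lemma in general.} We unfold a jump into simple ones. Given its path $\gamma$, let $\xi(\theta)=\max\{\theta'\le\theta:p(\theta')=0\}$. The maximal intervals on which $\xi$ is constant are, up to endpoints, the components of $\{p\ne0\}$. By (a) and (b), $\Gamma_\xi(x-st)$ is an entropy solution for $(\lambda,0)$ whose jumps are all simple. Do the same for the second jump. Steps 1 and 2 apply to these two solutions. Here $m(0)$ is finite because $a_j<\tilde b_j$, and $m(t)=m(0)+(s-\tilde s)t$. Therefore $s-\tilde s\le\kappa$. By Step 2, this also completes the proof of the proposition.
\end{proof}

\subsection{The Riemann Problem}

By (b) and (c), every fan defines an entropy solution $\Gamma_\sigma(x/t)$ for $(\lambda,0)$, with $v_i=x/t$ on the support of $\rho_i$. Its datum equals $a$ for $x<0$ and $b$ for $x\geq0$.

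\begin{proposition}[Existence of fans]\label{prop:fan}
Let $a\le b$, $a\neq b$. For $0<\nu\le1$ there is a non-decreasing solution of
\begin{equation}\label{eq:daf}
\nu d_i(U_i^\nu)''=\big(\lambda_i(U^\nu)-\xi\big)(U^\nu_i)',\qquad U^\nu(-\infty)=a,\quad U^\nu(+\infty)=b,
\end{equation}
with $(U_i^\nu)'>0$ if $a_i<b_i$, and $\int\xi^2|(U^\nu)'|_1\,d\xi\le C$. Every sequence $\nu\to0$ has a subsequence along which $U^\nu\to\Gamma_\sigma$ a.e., for some fan $(\gamma,\sigma)$ from $a$ to $b$.
\end{proposition}

\begin{proof}
Given a continuous non-decreasing $U$ with end states $a,b$, let $\mathcal TU$ have the same end states, with $(\mathcal TU)_i'$ proportional to
\[
\exp\Big(\frac1{\nu d_i}\int_0^\xi(\lambda_i(U(\xi'))-\xi')\,d\xi'\Big).
\]
For fixed $\nu$ these derivatives obey a uniform Gaussian bound. So $\mathcal T$ is continuous and compact in the uniform norm, and Schauder's theorem gives $U^\nu$. Multiplying \eqref{eq:daf} by $\xi$, we obtain
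\[
\int\xi^2(U_i^\nu)'=\int\xi\lambda_i(U^\nu)(U_i^\nu)'+\nu d_i(b_i-a_i),
\]
whence the moment bound.

Let $\sigma^\nu$ be the inverse of $\xi\mapsto|U^\nu(\xi)-a|_1$. Put $\gamma^\nu=U^\nu\circ\sigma^\nu$ and $p^\nu=\nu(U^\nu)'\circ\sigma^\nu$. Then
\[
d_ip_i^\nu(\theta)=\int_0^\theta(\lambda_i(\gamma^\nu)-\sigma^\nu)\dot\gamma_i^\nu,\qquad p^\nu(\ell)=0,\qquad p^\nu=|p^\nu|_1\dot\gamma^\nu,\qquad|p^\nu|_1\dot\sigma^\nu=\nu.
\]
The functions $\sigma^\nu$ are monotone and bounded in $L^2$. Along a subsequence, $\sigma^\nu\to\sigma$ in $L^1$, $\gamma^\nu\to\gamma$ uniformly, and $\dot\gamma^\nu\to\dot\gamma$ weakly-$\star$. Hence $p^\nu\to p$ uniformly, and the four identities become the conditions of Definition \ref{def:fan}.
\end{proof}

The profiles $U^\nu$ also serve as barriers for time-dependent solutions.

\begin{lemma}[Viscous limits are admissible]\label{lem:adm}
Let $\lambda$ be attractive. Let $H^k$ be classical solutions on $[0,\infty)\times\R$, non-decreasing in $x$, of
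\[
\partial_tH^k_i+(\lambda_i(H^k)+e_i^k)\partial_xH_i^k=\nu_kd_i\partial_{xx}H_i^k,
\]
where $\nu_k\downarrow0$ and $e^k\to0$ locally uniformly. Suppose that $H^k\to a$ on $\{x<st\}$ and $H^k\to b\neq a$ on $\{x>st\}$, locally uniformly for $t\geq0$. Then $(a,b,s)$ is admissible.
\end{lemma}

\begin{proof}
In a moving frame we may take $s=0$. Along a subsequence, $U^k:=U^{\nu_k}\to\Gamma_\sigma$ for a fan from $a$ to $b$. We must show that $\sigma=0$.

Fix $\delta,T>0$. By the moment bound there is $R>\delta$ with $U^k(-R)\le a+\delta/2$ for all $k$. Put $r(t)=(R+\delta)e^{-t}+(L+2)\delta$. We claim that, for large $k$,
\begin{equation}\label{eq:bar}
U^k(x-r(t))-\delta<H^k(t,x)\qquad\text{on }[0,T]\times[-R,\delta].
\end{equation}
In this rectangle $H^k\ge a-o(1)$. So \eqref{eq:bar} holds at $t=0$, at $x=-R$, and everywhere for the components with $a_i=b_i$. It holds at $x=\delta$ because $H^k\to b$ there.

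Suppose that a first contact occurs at $(t,x)$, in the component $i$. At this point
\[
\partial_xH_i^k=(U^k_i)'>0,\qquad\partial_{xx}H^k_i\ge(U^k_i)'',\qquad\partial_tH_i^k\le-r'(U^k_i)'.
\]
Moreover $\lambda_i(H^k)\le\lambda_i(U^k)+L\delta$ by \eqref{eq:mono}. Insert these relations into the equation for $H_i^k$, and use \eqref{eq:daf} at $\xi=x-r$. We get
\[
r'+r\le x+L\delta+e_i^k\le(L+1)\delta+o(1).
\]
This contradicts $r'+r=(L+2)\delta$, and \eqref{eq:bar} follows.

Take $(t,x)=(T,-\delta)$ in \eqref{eq:bar}, and let $k\to\infty$, $T\to\infty$ and $\delta\to0$, in this order. We find $\Gamma_\sigma=a$ on $(-\infty,0)$. The reflection $(x,u)\mapsto(-x,-u)$ preserves \eqref{eq:A}, so also $\Gamma_\sigma=b$ on $(0,\infty)$. Thus $\sigma=0$.
\end{proof}

\subsection{Vanishing Viscosity}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, and let $F^0\in\M$.
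\begin{enumerate}
\item System \eqref{eq:sys} has a unique entropy solution $F$ on $[0,\infty)$ with datum $F^0$.
\item Let $F^\e$ solve \eqref{eq:visc}, with data in $\M$ that have the end states of $F^0$ and converge to $F^0$ in $\D$. Then $\sup_{t\le T}\D(F^\e(t),F(t))\to0$ as $\e\to0$, for every $T$.
\item Two entropy solutions with the same end states satisfy
\[
\W(F(t),G(t))\le e^{Ct}\,\W(F^0,G^0),
\]
where $C=2\max_i\sum_j\operatorname{Lip}(V_{ij})\rho_j(\R)$.
\item If $V=0$, then $F^0\ge G^0$ implies $F(t)\ge G(t)$. The solution of the Riemann problem with states $a\le b$, $a\ne b$, is $\Gamma_\sigma(x/t)$, for any fan from $a$ to $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $|\beta[F](y+m)-\beta[G](y)|\le\frac C2(|m|+\W(F,G))$. Apply Proposition \ref{prop:comp} to $(F,G)$ and to $(G,F)$. Gronwall's lemma gives (3), and hence uniqueness. Assertion (4) follows from Propositions \ref{prop:comp} and \ref{prop:fan} together with uniqueness. It remains to show that the family $F^\e$ is compact, and that each limit is an entropy solution.

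\emph{Compactness.} By \eqref{eq:vcone} and the Arzel\`a--Ascoli theorem, every sequence $\e\to0$ has a subsequence $\e_k$ with $F^{\e_k}\to F$ in $\D$, locally uniformly in time. Then $\beta[F^{\e_k}]\to\beta[F]$ locally uniformly. Let $v^k=\lambda(F^{\e_k})+\beta[F^{\e_k}]$. The fluxes $v_i^k\rho_i^{\e_k}dt$ converge to measures bounded by $\Lambda\rho_i\,dt$, which we write as $v_i\rho_i\,dt$. Thus $F$ is a transport curve.

\emph{Points of continuity.} On every open rectangle $Q$ with rational corners,
\[
\liminf_k\inf_Qv_i^k\le v_i\le\limsup_k\sup_Qv_i^k\qquad\rho_i\,dt\text{-a.e.}
\]
If $F(t)$ is continuous at $x$, then $F$ is jointly continuous at $(t,x)$ by \eqref{eq:cone}. Both bounds then tend to $\lambda_i(F)+\beta_i[F]$ as $Q$ shrinks to $(t,x)$. This is the first condition of Definition \ref{def:ent}.

\emph{Jumps.} Let $t_0>0$ be a time at which Lemma \ref{lem:lag} applies. Let $F(t_0)$ jump at $x_0$ from $a$ to $b$, with speed $s$. For every level in the jump, $X_i(t_0+ht,z)=x_0+sht+o(h)$. By \eqref{eq:cone}, the values $F(t_0+ht,x_0+hx)$ lie between $a-o(1)$ and $b+o(1)$ as $h\to0$, for bounded $(t,x)$. They therefore converge to $a$ on $\{x<st\}$ and to $b$ on $\{x>st\}$, locally uniformly.

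Choose $h_k\to0$ so slowly that both $\e_k$ and $\sup_{t\le t_0+1}\D(F^{\e_k}(t),F(t))$ are $o(h_k)$. Lemma \ref{lem:adm} then applies to $H^k(t,x)=F^{\e_k}(t_0+h_kt,x_0+h_kx)$, with $\nu_k=\e_k/h_k$ and with the speeds $\lambda+\beta[F(t_0)](x_0)$. Hence the jump is admissible.
\end{proof}

\subsection{Small Data}

Repulsion between species that cross each other transversally does no harm.

\begin{theorem}\label{thm:small}
Let $V=0$ and $\bar u\in\R^n$. Assume that, near $\bar u$, $\lambda_i$ is non-increasing in $u_j$ for all $i\ne j$ such that $\lambda_i(\bar u)=\lambda_j(\bar u)$. There is $r>0$ such that assertions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} hold for all data with $|F^0-\bar u|\le r$. Two such solutions with the same end states satisfy $\W(F(t),G(t))\le3\W(F^0,G^0)$.
\end{theorem}

\begin{proof}
Divide the indices into groups $I$ on which $\lambda_i(\bar u)$ has a common value $\bar\lambda_I$. Let these values be at least $3g>0$ apart, and assume $Lr\le g$. The velocities of group $I$ are then within $g$ of $\bar\lambda_I$, both for entropy solutions and for viscous limits. By Lemma \ref{lem:lag}, at a.e.\ time each jump involves a single group. In the blow-up at such a jump, the other components converge to constants and can be absorbed into $e^k$ in Lemma \ref{lem:adm}. So every viscous limit is an entropy solution, and it suffices to prove the stability estimate.

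Let $\mu>\W(F^0,G^0)$. Take $\chi\in C_c^\infty(\R)$ with $\mathbf 1_{[-6,6]}\le\chi\le1$ and $\int\chi\le13$, and put $\chi_\mu=\chi(\cdot/\mu)$. For a group $I$ define
\[
\omega=2\mu+\frac Lg\sum_{j\notin I}\sign\big(\bar\lambda_I-\lambda_j(\bar u)\big)\,\chi_\mu\star(G_j-\bar u_j),\qquad
E=L\sum_{j\notin I}\chi_\mu\star\partial_xG_j.
\]
If $r$ is small, independently of $\mu$, then $|\omega-2\mu|\le\mu/2$ and $|\partial_y\omega|\le1/2$. The transport equations for the $G_j$ give
\[
\partial_t\omega+s\,\partial_y\omega\ge E\qquad\text{whenever }|s-\bar\lambda_I|\le g.
\]

Suppose that $\W(F(t),G(t))\le3\mu$ and $|x-y|\le3\mu$. For $j\notin I$, the one-sided limits of $F_j$ at $x$ and of $G_j$ at $y$ differ by at most $\chi_\mu\star\partial_xG_j(y)$. Freezing these components therefore gives two attractive speeds for the group $I$ that differ by at most $E(t,y)$.

Now repeat Step 2 of the proof of Proposition \ref{prop:comp} with
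\[
w_i=X_i-Y_i-\omega(t,Y_i),\qquad i\in I.
\]
Since $y\mapsto y+\omega(t,y)$ is an increasing homeomorphism, the orderings used there remain valid for the components in $I$. In both cases of that step, $\partial_tX_i-\partial_tY_i$ is at most $E$, up to $o(1)$. The derivative of $\omega(t,Y_i)$ is at least $E$. Hence $m'\le0$. As $m(0)\le0$, we obtain $X_i-Y_i\le5\mu/2$.

The same holds with $F$ and $G$ exchanged. So the bound $\W\le3\mu$ improves itself, and by continuity it holds for all times.
\end{proof}

\section{Rate of Convergence and Many-Particle Limit}\label{sec:approx}

In this section we assume \eqref{eq:A} and $V=0$, and the $\rho_i$ are probability measures. We write $F$ for the entropy solution with datum $F^0$.

\subsection{Rate of Convergence}

We compare the viscosities $\e$ and $\e/2$. Where the densities are small, diffusion is negligible. Elsewhere we dilate the space variable, which turns one viscosity into the other. The region to be dilated is short because the mass is finite.

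\begin{theorem}\label{thm:rate}
If $F^\e(0)=F^0$, then $\sup_{t\le T}\D(F^\e(t),F(t))\le C(1+T)\e^{1/8}$, with $C$ independent of $F^0$.
\end{theorem}

\begin{proof}
Let $\delta=\e^{1/8}<1/4$ and $\vartheta\in\{1/2,2\}$. Let $X$ and $Y$ be the pseudo-inverses of $F^\e$ and $G=F^{\vartheta\e}$. It suffices to prove that
\begin{equation}\label{eq:goal}
X_i(t,z)-Y_i(t,z+2\delta)\le C(1+T)\delta\qquad\text{for }\e\le t\le T.
\end{equation}
Indeed, earlier times are covered by \eqref{eq:vcone}. The two values of $\vartheta$ then give $\D(F^\e,F^{\e/2})\le C(1+T)\e^{1/8}$, and we sum over dyadic viscosities.

We shall use the equation
\[
\partial_tX_i=\lambda_i(F^\e(t,X_i))+\e d_i\,\frac{\partial_{zz}X_i}{(\partial_zX_i)^2}
\]
and its analogue for $Y_i$. Put $\psi(r)=-\frac\e\delta\log\frac{r-\delta}\delta$ for $\delta<r\le2\delta$. Then $\psi\ge0$, $\psi''/(\psi')^2=\delta/\e$, and $\psi'(2\delta)=-\e/\delta^2$. With a constant $A$ to be chosen, consider
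\[
\Psi=X_i(t,z)-\frac{(t-\tau)^2}{2\delta}-Y_i(s,\zeta)-\frac{(s-\tau)^2}{2\delta}-\psi(\zeta-z)-A\delta s
\]
for $1\le i\le n$, $t,s\in[\e,T]$, $\tau\in\R$, $z,\zeta\in(0,1)$ and $\delta<\zeta-z\le2\delta$. Since the densities have full support, $\Psi$ attains its maximum $M$. Let $\tau_0$ be the value of $\tau$ at a maximum point.

\emph{Step 1: the dilation.} Put $q(t)=(t-\tau_0)^2/(2\delta)$ and $\hat X_i(z)=\max_t(X_i(t,z)-q(t))$. Let $\mathcal Z$ be the set of values $\hat X_i(z)$ for which $\partial_zX_i(t,z)\le2\e/\delta^2$ at some maximising $t$. For such $(i,t,z)$, the density $\rho_i^\e(t)$ at $x=X_i(t,z)$ is at least $\delta^2/(2\e)$. By \eqref{eq:reg}, the interval $[x-\e,x]$ carries mass at least $c\delta^4$. Hence $\hat X_i$ maps $[z-c\delta^4,z]$ into $[\hat X_i(z)-\e,\hat X_i(z)]$. It follows that a $2\e$-separated subset of $\mathcal Z$ has at most $C\delta^{-4}$ points.

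We can therefore find a smooth $0\le\chi\le1$, equal to one near $\mathcal Z$, with $|\chi'|\le\delta/\e$ and $\int\chi\le C\e\delta^{-5}=C\delta^3$. Set $\Phi(x)=x+(\vartheta-1)\int_{-\infty}^x\chi$.

\emph{Step 2: the perturbed maximum.} Freeze $\tau=\tau_0$ in $\Psi$, and replace $X_i-q$ by $\Phi(X_i-q)$. This changes $\Psi$ by at most $C\delta^3$. Let $(i,t,s,z,\zeta)$ maximise the new function. At this point $\Psi\ge M-C\delta^3$ for $\tau=\tau_0$. Replacing $\tau_0$ by $(t+s)/2$ increases $\Psi$ by $(t+s-2\tau_0)^2/(4\delta)$, so $|t+s-2\tau_0|\le C\delta^2$.

Suppose that $t,s>\e$. The optimality conditions in $t$ and $s$ give
\begin{equation}\label{eq:low}
\partial_tX_i-\partial_sY_i\ge A\delta+\frac{t+s-2\tau_0}{\delta}\ge(A-C)\delta.
\end{equation}
Let $x=X_i(t,z)$, $y=Y_i(s,\zeta)$ and $r=\zeta-z$. Compare with the other species and levels, keeping $t,s,r$ fixed. This gives $F^\e(t,x)\ge G(s,y)-r$, with equality in the component $i$. By \eqref{eq:mono}, $\lambda_i(F^\e(t,x))\le\lambda_i(G(s,y))+2L\delta$.

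We turn to the viscous terms. If $r<2\delta$, we may vary $z$ and $\zeta$ separately, and we find
\begin{gather*}
\Phi'\partial_zX_i=\partial_\zeta Y_i=-\psi',\\
\Phi'\partial_{zz}X_i+\Phi''(\partial_zX_i)^2\le\psi'',\qquad\partial_{\zeta\zeta}Y_i\ge-\psi''.
\end{gather*}
The viscous term of $X_i$ is then at most $C\delta$, and that of $Y_i$ is at least $-C\delta$.

If $r=2\delta$, we may still increase $z$, which gives $\Phi'\partial_zX_i\le\e/\delta^2$. Since $\Phi$ is increasing, $t$ is a maximiser in the definition of $\hat X_i(z)$. Thus $x-q(t)\in\mathcal Z$, and $\Phi'=\vartheta$ near this point. Varying $z$ and $\zeta$ together yields $\vartheta\partial_zX_i=\partial_\zeta Y_i$ and $\vartheta\partial_{zz}X_i\le\partial_{\zeta\zeta}Y_i$. Consequently
\[
\e\frac{\partial_{zz}X_i}{(\partial_zX_i)^2}\le\vartheta\e\frac{\partial_{\zeta\zeta}Y_i}{(\partial_\zeta Y_i)^2}.
\]
In both cases $\partial_tX_i-\partial_sY_i\le C\delta$. None of the constants depends on $A$, so for large $A$ this contradicts \eqref{eq:low}.

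\emph{Step 3: conclusion.} We must have $\min(t,s)=\e$. Since $\zeta-z>\delta$, comparing both solutions with $F^0$ through \eqref{eq:vcone} gives $x-y\le C(|t-s|+\e/\delta)$. Therefore
\[
M\le C\delta^3+C\Big(|t-s|+\frac\e\delta\Big)-\frac{(t-s)^2}{4\delta}\le C\delta.
\]
Evaluating $\Psi$ at $t=s=\tau$ and $\zeta=z+2\delta$ gives \eqref{eq:goal}.
\end{proof}

We do not expect the exponent $1/8$ to be optimal.

\subsection{Many-Particle Limit}

Consider $N$ particles of each species, with
\[
dZ_{i,k}=\lambda_i\big(F^N(t,Z_{i,k})\big)dt+\sqrt{2\e d_i}\,dB_{i,k},\qquad
F_i^N(t,x)=\tfrac1N\#\{k:Z_{i,k}(t)\le x\}.
\]
The $B_{i,k}$ are independent Brownian motions, and the initial positions are deterministic. For Newtonian speeds, the drift is the usual sum of pairwise forces. By Girsanov's theorem there is a solution, unique in law, and particles coincide only on a null set of times.

\begin{theorem}\label{thm:part}
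Let $\D(F^N(0),F^0)\to0$, and let $\e=\e_N>0$ be any sequence tending to zero. Then $\sup_{t\le T}\D(F^N(t),F(t))\to0$ in probability.
\end{theorem}

\begin{proof}
\emph{Step 1: viscous comparison.} If $H,\tilde H$ solve \eqref{eq:visc} and $H(0)\ge\tilde H(0)-\delta$, then
\begin{equation}\label{eq:vcomp}
H(t,x+L\delta t)\ge\tilde H(t,x)-\delta.
\end{equation}
To see this, take $\delta'>\delta$ and $\eta>0$, and let
\[
w=H(t,x+\eta+(L\delta'+\eta)t)-\tilde H(t,x)+\delta'.
\]
By \eqref{eq:vcone}, $w>0$ for small $t$ and for large $|x|$. At a first zero of some $w_i$ we would have $\partial_xH_i=\partial_x\tilde H_i>0$ and $\partial_{xx}w_i\ge0$. Then \eqref{eq:mono} gives $\partial_tw_i\ge\eta\,\partial_xH_i>0$, which is impossible.

\emph{Step 2: one time step of length $\e$.} Let $H$ solve \eqref{eq:visc} with $H(j\e)=F^N(j\e)$, and let $e_j$ be the value of $\|F^N-H\|_\infty$ at time $(j+1)\e$. We claim that $\mathbb Ee_j\le CN^{-1/3}$.

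By scaling and the Markov property, we may take $\e=1$ and $j=0$. Let $g_t$ be the heat kernel of $d_i\partial_{xx}$. It\^o's formula gives, for $t\le1$,
\[
F_i^N(t)=g_t\star F_i^N(0)-\int_0^tg_{t-s}\star\big(\lambda_i(F^N)\partial_xF_i^N\big)(s)\,ds+\mathcal R_i(t).
\]
Here $\mathcal R_i(t,x)$ is an average of $N$ orthogonal stochastic integrals. Each is bounded, because the other terms in its It\^o identity are. So $\mathbb E|\mathcal R_i(t,x)|^2\le C/N$.

The same identity holds for $H$, without $\mathcal R_i$. The function $g_{t-s}(x-\cdot)\lambda_i(H)$ has supremum and total variation at most $C(t-s)^{-1/2}$. After an integration by parts, the two time integrands thus differ by at most $C(t-s)^{-1/2}\|F^N(s)-H(s)\|_\infty$.

By monotonicity, $\|F_i^N(t)-H_i(t)\|_\infty$ is determined up to $N^{-1/3}$ by its values at $\lceil N^{1/3}\rceil$ quantiles of $H_i(t)$. The expected maximum of $|\mathcal R_i|$ over these points is at most $CN^{-1/3}$. The singular Gronwall lemma proves the claim.

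Iterating \eqref{eq:vcomp}, we see that the errors $e_j$ simply add to $\delta$. If $\e\ge N^{-1/4}$, their expected sum up to time $T$ is $O(N^{-1/12})$. The empirical measures vary by $o(1)$ within each step, so the result follows from Theorem \ref{thm:main}. From now on $\e<N^{-1/4}$.

\emph{Step 3: time windows.} Group the steps into windows of length $\tau=\e\lceil\log^4N\rceil$. Call a window \emph{good} if its errors $e_j$ sum to at most $N^{-1/4}$, and no particle moves by more than $\e\log N$ during any of its steps. By Step 2 and Gaussian bounds, a window is bad with probability $o(1)$, uniformly.

For a non-zero $\mathbf k\in\{0,\dots,N\}^n$, let $S(t)$ consist of the $k_i$ leftmost particles of species $i$, for all $i$. Put
\[
R(t)=\e\log N\cdot\log\sum_{S(t)}\exp\frac{Z_{i,k}(t)}{\e\log N}.
\]
Then $R=\max_SZ+O(\e\log^2N)$, and $\e\log^2N=o(\tau)$. The quantity $R$ is a minimum of finitely many smooth functions of the positions, so the It\^o--Tanaka formula gives
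\[
dR\le(\bar v+C/\log N)\,dt+dM_{\mathbf k},\qquad d\langle M_{\mathbf k}\rangle\le C\e\,dt.
\]
Here $M_{\mathbf k}$ is a martingale, and $\bar v$ is a weighted average of the drifts in $S$. Particles more than $2\e\log^2N$ to the left of $\max_SZ$ have total weight at most $n/N$.

Let $O_m$ be the largest oscillation on the $m$-th window among all the $M_{\mathbf k}$ and their analogues for the rightmost particles. Then $\mathbb EO_m\le C\sqrt{\e\tau\log N}=o(\tau)$.

Consequently, on bounded time intervals, three quantities tend to zero in probability: the total length of the bad windows, $\sum_mO_m$, and $\sqrt\e\max_{i,k}\sup_t|B_{i,k}|$. Realise all systems on one probability space, pass to a subsequence along which this convergence is almost sure, and fix an outcome. The particle paths are then uniformly close to $\Lambda$-Lipschitz paths. As in Theorem \ref{thm:main}, a further subsequence of $F^N$ converges to a transport curve $\hat F$, which has the correct velocity at points of continuity. By uniqueness, it remains to show that its jumps are admissible.

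\emph{Step 4: jumps.} Let $\hat F(t_0)$ jump at $x_0$ from $a$ to $b$, at a time to which Lemma \ref{lem:lag} applies. We work in the frame in which the speed is zero. Suppose that the jump is not admissible, and take a fan from $a$ to $b$. Then $\sigma\not\equiv0$. By symmetry we may assume that $a':=\Gamma_\sigma(-3c)\ne a$ for some $c>0$. The part of the fan from $a$ to $a'$ is itself a fan, with speeds at most $-3c$. By \eqref{eq:lax}, $\lambda_i(a')\le-3c$ for every $i$ in $I=\{i:a_i'>a_i\}$.

Choose $0<\delta<\min_I(a'_i-a_i)$ with $10L\delta\le c$. Let $k_i=\lceil(a_i'-\delta)N\rceil$ for $i\in I$, and $k_i=0$ otherwise. For a small $h>0$ and all large $N$, we have on $[t_0,t_0+h]$
\begin{equation}\label{eq:stay}
|R(t)-x_0|\le ch/4,\qquad F^N(t,x)\ge a-\delta\ \text{ for }x\ge x_0-ch.
\end{equation}

Consider a good window $[t_m,t_m+\tau]$ in this interval. Then
\[
F^N(t_m,x)\ge D\big((x-R(t_m))/\tau\big)-\delta,
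\]
where $D$ equals $0$, $a$ and $a'$ on $(-\infty,-3\Lambda)$, $[-3\Lambda,0)$ and $[0,\infty)$ respectively. For $t\le1$, the entropy solution with datum $D$ consists of two separate fans, and it equals $a'$ for $x>-3ct$. By Theorem \ref{thm:main}, the solution with viscosity $\e/\tau\to0$ converges to it. Iterating \eqref{eq:vcomp} through the window, we obtain
\[
F^N(t,x)\ge a'-3\delta\qquad\text{for }x\ge R(t_m)-(3c-2L\delta)(t-t_m)+o(\tau).
\]
By \eqref{eq:mono}, a particle of $S$ in this region has drift at most $-3c+3L\delta$. Hence $dR\le-2c\,dt+dM_{\mathbf k}$ whenever $R(t)\ge R(t_m)-2c(t-t_m)+c\tau/2$. This gives
\[
R(t_m+\tau)\le R(t_m)-\tfrac32c\tau+O_m.
\]
On a bad window, $R$ increases by at most $(\Lambda+1)\tau+O_m$. Summing over the windows, we find that $R$ decreases by at least $\frac32ch-o(1)$. This contradicts \eqref{eq:stay}.
\end{proof}

\section{Link with Gradient Flows \& Non-Uniqueness}\label{sec:ex}

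\subsection{Symmetric Newtonian interactions}

Let $V=0$ and $\lambda_i(u)=\sum_jc_{ij}(1-2u_j)$, with $c_{ij}=c_{ji}\ge0$ for $i\ne j$. Let the $\rho_i(0)$ be probability measures with finite second moments. For non-decreasing $X_1,\dots,X_n\in L^2(0,1)$, the interaction energy is
\[
\mathfrak F(X)=\sum_ic_{ii}\int_0^1(2z-1)X_i\,dz+\sum_{i<j}c_{ij}\int_0^1\!\!\int_0^1|X_i(z)-X_j(\zeta)|\,dz\,d\zeta.
\]
We set $\mathfrak F=+\infty$ elsewhere in $L^2(0,1)^n$. This functional is convex and lower semi-continuous, so it has a unique gradient flow \cite{Br}. For \eqref{eq:source}, that flow is the solution selected in \cite{CDEFS}.

\begin{proposition}
The entropy solution is the gradient flow of $\mathfrak F$. In particular, it does not depend on $d_1,\dots,d_n$.
\end{proposition}

\begin{proof}
Fix a time at which Lemma \ref{lem:lag} and Definition \ref{def:ent} apply. If a level $z$ of species $i$ lies in a jump with path $\gamma$, define $\theta_i(z)$ by $\gamma_i(\theta_i(z))=z$. Put $u^i(z)=\gamma(\theta_i(z))$ and $P_i(z)=d_ip_i(\theta_i(z))$. For the other levels, put $\theta_i=P_i=0$ and $u^i=F(X_i)$.

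Let $S_{ij}(z,\zeta)$ be the sign of $X_i(z)-X_j(\zeta)$, with ties broken by the sign of $\theta_i(z)-\theta_j(\zeta)$. Then $S_{ij}(z,\zeta)=-S_{ji}(\zeta,z)$, and $\int S_{ij}\,d\zeta=2u^i_j(z)-1$ for a.e.\ $z$. Therefore $(-\lambda_i(u^i))_i$ is a subgradient at $X$ of the displayed expression.

On each interval where $X_i$ is constant, $P_i$ is non-negative and vanishes at the ends, and $\partial_tX_i=\lambda_i(u^i)-P_i'$. For non-decreasing $Y_i$, the integral of $P_i'(Y_i-X_i)$ over such an interval is thus non-positive. Outside these intervals, $\partial_tX_i=\lambda_i(u^i)$. Hence $-\partial_tX\in\partial\mathfrak F(X)$.
\end{proof}

\begin{remark}
In general the $d_i$ do matter. Take $\lambda_1=-u_1-u_2$ and $\lambda_2=-u_2-u_1^2$, with $a=(0,0)$ and $b=(1,1)$. The mean velocities in the fan are $\bar v_i=\int\sigma\,d\gamma_i=\int\lambda_i(\gamma)\,d\gamma_i$. The functions $P_i=d_ip_i$ satisfy $d_1P_2\dot\gamma_1=d_2P_1\dot\gamma_2$.

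In a limit $d_2/d_1\to0$ we get $P_2\dot\gamma_1=0$. Since $P_2$ is a strictly concave function of $\gamma_2$, it follows that $\gamma_1$ equals a constant $q$ while $0<\gamma_2<1$. So $\bar v=(q-\frac32,-\frac12-q^2)$. The opposite limit gives $\bar v=(-\frac12-q',q'-\frac32)$ for some $q'$.

If the solution were independent of $d$, these vectors would agree, which forces $q\in\{0,1\}$. One species would then precede the other along $\gamma$, and yet have the larger mean velocity. This is impossible because $\sigma$ is non-decreasing.
\end{remark}

\subsection{The case of repulsive cross-interactions}

Adding self-interactions $g_i(u_i)$ to the speeds does not affect \eqref{eq:A}. The next result is therefore a converse to Theorem \ref{thm:main}.

\begin{proposition}
If $\lambda$ is not attractive, there are affine functions $g_i$ such that the system with speeds $\hat\lambda_i=\lambda_i+g_i(u_i)$ and $V=0$ has two entropy solutions with the same Riemann datum.
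\end{proposition}

\begin{proof}
Let $\mathbf e_i$ be the coordinate vectors. After relabelling, $\lambda_1(a+h\mathbf e_2)-\lambda_1(a)=2\omega>0$ for some $a$ and some $h>0$. Give each $g_i$ the slope $-L-1$. A jump in the single component $i$ is then admissible, with the average of $\hat\lambda_i$ as its speed, because $p_i$ is concave.

Choose the additive constants so that $\hat\lambda_1(a)=-\omega$ and the jump from $a$ to $a+h\mathbf e_2$ is stationary. Let $b=a+\eta\mathbf e_1+h\mathbf e_2$, with $\eta>0$ small. The two jumps $a\to a+\eta\mathbf e_1\to b$ have speeds $-\omega+O(\eta)$ and $O(\eta)$. The two jumps $a\to a+h\mathbf e_2\to b$ have speeds $0$ and $\omega+O(\eta)$. In both cases the speeds increase from left to right, so both patterns are entropy solutions.
\end{proof}

No condition on shocks can restore uniqueness, as our last example shows. Consider
\begin{equation}\label{eq:rep}
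\partial_tF_1+(F_1+3F_2)\partial_xF_1=0,\qquad\partial_tF_2+(3F_1+F_2)\partial_xF_2=0.
\end{equation}
Up to a shift of the unknowns, this is a symmetric Newtonian system in which all interactions are repulsive. It satisfies the positivity condition of \cite{EM1}.

Let $\phi(t,x)$ be the root of $\phi^3+t\phi=x$, truncated to $[0,1]$. Then
\[
F_1=\phi(t,x),\qquad F_2=-\phi(t,-x)
\]
solves \eqref{eq:rep}, because each component solves Burgers' equation where the other one vanishes. In this solution the two species stay apart. For $0<t<1$, a second solution is obtained by keeping these formulas for $|x|>2t^{3/2}$ and setting
\[
F_1=\frac x{4t}+\frac{\sqrt t}2,\qquad F_2=\frac x{4t}-\frac{\sqrt t}2\qquad\text{for }|x|\le2t^{3/2}.
\]
In this region the speeds are $x/t-\sqrt t$ and $x/t+\sqrt t$, and \eqref{eq:rep} follows by substitution. The two definitions match on the boundary, since $\phi(t,2t^{3/2})=\sqrt t$.

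Both solutions are continuous, non-decreasing in $x$, and locally Lipschitz for $t>0$. They have the same datum, and their densities are bounded in $L^q(\R)$ for every $q<3/2$, uniformly in time. Thus the class of continuous solutions in \cite{EM1} is not a uniqueness class.

\end{document}
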